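\documentclass[a4paper,reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\Eucl}{Eucl}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Blow-up for linear perturbations of the Yamabe equation]{A convexity proof of blow-up for linear perturbations of the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Esposito--Pistoia--V\'etois shows that, in dimensions $n\ge4$, small linear perturbations of the Yamabe equation have blowing-up solutions, and it locates the blow-up point by means of the mass or of the Weyl tensor. We give a short proof of this theorem under its original assumptions. Adding a quadratic penalty on the volume and on the center of mass makes the energy convex near each bubble. We minimize the penalized energy, then maximize over the center and the scale of the bubble. The scale is never computed, and a single comparison locates the blow-up point in all dimensions.
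\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge3$ and with positive Yamabe invariant $\mu_g(M)$. Up to scaling, the conformal metrics of constant scalar curvature are the metrics $u^{p-2}g$ with
\begin{equation}\label{Yam}
L_gu:=\Delta_gu+\alpha_n\Scal_gu=u^{p-1},\quad u>0\quad\text{in }M,
\end{equation}
where $\Delta_g:=-\divergence_g\nabla$, $\alpha_n:=\frac{n-2}{4(n-1)}$, and $p:=\frac{2n}{n-2}$.

\medskip
Solutions of \eqref{Yam} exist by the works of Yamabe~\cite{Yam}, Trudinger~\cite{Tru}, Aubin~\cite{Aub}, and Schoen~\cite{Sch1}. If $(M,g)$ is not conformally equivalent to the round sphere, which we write $(M,g)\ne(\mathbb S^n,g_0)$, they form a compact set in the locally conformally flat (l.c.f.) case, by Schoen~\cite{Sch2}, and, given the positive mass theorem, for $n\le24$, by Khuri--Marques--Schoen~\cite{KMS}. Brendle~\cite{Bre} and Brendle--Marques~\cite{BreMar} found counterexamples for $n\ge25$.

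\medskip
Whether compactness survives a perturbation of the potential depends on the sign of the perturbation. Consider, for small $\eps>0$, the equation
\begin{equation}\label{Eq}
L_gu+\eps hu=u^{p-1},\quad u>0\quad\text{in }M.
\end{equation}
For $(M,g)\ne(\mathbb S^n,g_0)$ and smooth $h$, its solutions stay bounded when $n=3$, by Li--Zhu~\cite{LiZhu}, and when $n\le5$ and $h\le0$, by Druet~\cite{Dru}. Esposito--Pistoia--V\'etois~\cite{EPV} showed that the picture changes when $n\ge4$ and $h$ is positive somewhere.

\medskip
To state their result, we speak of the \emph{mass case} if $n=4,5$ or $(M,g)$ is l.c.f., and of the \emph{Weyl case} if $n\ge6$ and $(M,g)$ is not l.c.f. We set
\begin{equation}\label{DefE}
E(\xi):=h(\xi)\cA(\xi)^{-2/\nu},\qquad
(\cA(\xi),\nu):=\begin{cases}(A_\xi,\ n-2)&\text{in the mass case,}\\
(|\Weyl_g(\xi)|_g^2,\ 4)&\text{in the Weyl case,}\end{cases}
\end{equation}
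where $A_\xi$ is the constant term of the Green's function, see \eqref{Mass}. Under the assumptions below, $\cA$ can vanish only where $h\le0$. Such points play no role, and we put $E=0$ there. A family $(u_\eps)_\eps$ \emph{blows up} at $\xi_0$ if its supremum over each neighborhood of $\xi_0$ tends to $+\infty$.

\begin{theorem}[Esposito--Pistoia--V\'etois {\cite[Theorem~1.1]{EPV}}]\label{Th}
Assume that $n\ge4$, $\mu_g(M)>0$, and $(M,g)\ne(\mathbb S^n,g_0)$. Let $h\in C^{0,\alpha}(M)$, $\alpha\in(0,1)$, satisfy $\max_Mh>0$. In the Weyl case, suppose also that $|\Weyl_g|_g$ has a positive lower bound on $\{h>0\}$. Then \eqref{Eq} has a solution $u_\eps\in C^{2,\alpha}(M)$ for every small $\eps>0$, and every sequence $\eps\to0$ has a subsequence along which $u_\eps$ blows up at a point $\xi_0$ with $E(\xi_0)=\max_ME$.
\end{theorem}

The aim of this paper is to give a simpler proof of Theorem~\ref{Th}. The further results of \cite{EPV}, on other critical points of $E$ and on several blow-up points, are not considered here.

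\medskip
We first recall the earlier approaches. The proof in \cite{EPV} is a Lyapunov--Schmidt reduction around a bubble multiplied by the Green's function. It uses the expansions of that function in all dimensions, and four different relations between $\eps$ and the scale of the bubble. In \cite{EPV2}, the same authors treat the Weyl case in a fixed metric, at the price of a correction term and of longer curvature computations. Robert--V\'etois proved a general form of the reduction in \cite{RV1}. In \cite{RV2}, for a related problem, they applied it to a truncated bubble in conformal normal coordinates, with an additional term when $n=4,5$.

\medskip
Our proof also reduces the problem to finite dimensions, and differs from these in three ways.
\begin{itemize}
\item The reduction is the unconstrained minimization of a convex function. There is no projected equation and no fixed point argument. The convexity inequality alone estimates both the minimizer and its energy.
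\item The approximate solution is obtained by applying $L_g^{-1}$ to a power of the bubble. It serves only as a test function and is never differentiated with respect to the parameters. One pointwise formula, \eqref{R} below, gives the energy in all cases, and the Green's function enters only through the definition of $A_\xi$.
\item No relation between $\eps$ and the scale is prescribed. We maximize over all small scales and compare the maximizer with one competitor. In this step, the dimensions $n=4$ and $n=6$ need no separate treatment.
\end{itemize}

Several ingredients are borrowed. The use of a conformal metric varying with the center, and the form of the reduced energy, come from \cite{EPV}. The computation in the Weyl case is Aubin's~\cite{Aub}, as simplified by Lee--Parker~\cite{LP}, and formula \eqref{R} also appears in \cite{RV2}. Our test function is the analogue of the projected bubble used on domains, see Rey~\cite{Rey}, and the way we recover the mass is close to Hermann--Humbert~\cite{HH}. Minimizing at a fixed center of mass, and then varying the center to remove the multipliers, goes back to Chang--Yang~\cite{CY} on the sphere. Reduction by convexity and convexification by a quadratic penalty are classical, see Amann~\cite{Ama} and Hestenes~\cite{Hes}.

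\medskip
In Section~\ref{Sec2}, we state three propositions and derive Theorem~\ref{Th} from them. They are proved in Sections~\ref{Sec3}, \ref{Sec4}, and~\ref{Sec5}. The appendix contains the spectral inequality on which the convexity rests.

\section{Scheme of the proof}\label{Sec2}

We put $k:=\frac{n-2}2$ and $p':=\frac{2n}{n+2}$. Integrals over $M$ are taken with respect to $dv_g$, and $\|\cdot\|_q$ is the $L^q$--norm. Since $\mu_g(M)>0$, the scalar product
$$\langle u,v\rangle:=\int_M\big(\langle\nabla u,\nabla v\rangle_g+\alpha_n\Scal_guv\big)$$
defines an equivalent norm $\|\cdot\|$ on the Sobolev space $H_1^2(M)$. Besides standard elliptic theory, we use the following two classical results.

\medskip\noindent
\emph{Conformal normal coordinates} (\cite[Theorem~5.1]{LP}; for the version with parameter, see also \cite[Section~3.2]{RV2}). There are $r_0>0$ and a smooth positive function $(\xi,x)\mapsto\Lambda_\xi(x)$ on $M\times M$, with $\Lambda_\xi(\xi)=1$ and $\nabla\Lambda_\xi(\xi)=0$, such that $g_\xi:=\Lambda_\xi^{p-2}g$ has injectivity radius larger than $r_0$ and, in its normal coordinates $y=\exp_\xi^{-1}x$, for $r:=|y|\le r_0$,
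\begin{equation}\label{CNC}
\det g_\xi=1+O(r^{2n}),\quad\Scal_{g_\xi}=O(r^2),\quad\Delta_{g_\xi}\Scal_{g_\xi}(\xi)=\tfrac16|\Weyl_g(\xi)|_g^2.
\end{equation}
In the l.c.f.~case, $g_\xi$ is taken flat for $r\le r_0$. (By Liouville's theorem, the normalization at $\xi$ determines a unique flat germ. It is obtained from a conformal chart by a M\"obius map depending smoothly on $\xi$, and is extended to $M$ with a cutoff.) We recall that $dv_{g_\xi}=\Lambda_\xi^pdv_g$ and $L_g(\Lambda_\xi u)=\Lambda_\xi^{p-1}L_{g_\xi}u$, so that the Green's functions of $L_g$ and $L_{g_\xi}$ satisfy $G_g(\cdot,\xi)=\Lambda_\xi G_{g_\xi}(\cdot,\xi)$.

\medskip\noindent
\emph{Positive mass theorem} (Schoen--Yau~\cite{SY1,SY2}, see also \cite{LP,Sch2}). In the mass case, with $\beta_n:=(n-2)|\mathbb S^{n-1}|$,
\begin{equation}\label{Mass}
G_{g_\xi}(\exp_\xi y,\xi)=\beta_n^{-1}r^{2-n}+A_\xi+o(1)\quad\text{as }r\to0,
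\end{equation}
and $A_\xi>0$ for all $\xi$ when $(M,g)\ne(\mathbb S^n,g_0)$.

\medskip
From now on, $z=(\delta,\xi)\in(0,\infty)\times M$. The symbols $O$ and $o$ refer to the limit $(\eps,\delta)\to(0,0)$, \emph{with no relation between $\eps$ and $\delta$}. They are uniform in $\xi$, as are the constants $C$.

\medskip
The functions
$$U_\delta(y):=\gamma_n\Big(\frac{\delta}{\delta^2+|y|^2}\Big)^k,\qquad\gamma_n:=[n(n-2)]^{k/2},$$
solve $\Delta_{\Eucl}U_\delta=U_\delta^{p-1}$ in $\R^n$. We write $U:=U_1$ and $\sigma:=\int_{\R^n}U^p$. The inverse stereographic projection
$$\psi=(\psi_0,\dots,\psi_n):\R^n\to\mathbb S^n,\qquad\psi(y):=\frac{(|y|^2-1,\,2y)}{|y|^2+1},$$
carries $U^pdy$ to a multiple of the round measure. In particular, $\int_{\R^n}\psi U^p=0$. We fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,\infty)$, and we define on $M$
$$B_z:=\Lambda_\xi\chi(r)U_\delta(y),\qquad\Psi_z:=\chi(r)\psi(y/\delta),\qquad W_z:=L_g^{-1}\big(B_z^{p-1}\big).$$

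The sizes of the two competing terms in the energy will be
$$a(\delta):=\int_{\R^n}\chi^2U_\delta^2,\qquad
b(\delta):=\begin{cases}\gamma_n^2\beta_n^2\delta^{n-2}&\text{in the mass case,}\\
\frac{\alpha_n}{12n}\int_{\R^n}r^2\chi^2U_\delta^2&\text{in the Weyl case.}\end{cases}$$
Up to positive factors, $a$ is asymptotic to $\delta^2\ln\frac1\delta$ if $n=4$ and to $\delta^2$ if $n\ge5$. In the Weyl case, $b$ is likewise asymptotic to $\delta^4\ln\frac1\delta$ if $n=6$ and to $\delta^4$ if $n\ge7$. Hence, in all cases and for each fixed $t>0$,
\begin{equation}\label{ab}
a\to0,\qquad\frac ba\to0,\qquad\frac{a(t\delta)}{a(\delta)}\to t^2,\qquad\frac{b(t\delta)}{b(\delta)}\to t^\nu\qquad\text{as }\delta\to0.
\end{equation}
All the geometry is contained in the first proposition, proved in Section~\ref{Sec3}.

\begin{proposition}\label{Pr1}
The function $\cA$ is continuous, and $w_z:=W_z-B_z$ satisfies
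$$\|w_z\|^2=O(b),\qquad\|B_z^{p-2}w_z\|_{p'}^2=o(b),\qquad\int_MB_z^{p-1}w_z=\big(\cA(\xi)+o(1)\big)b.$$
\end{proposition}

With $u_+:=\max(u,0)$, the energy of \eqref{Eq} is
$$J_\eps(u):=\frac12\|u\|^2+\frac\eps2\int_Mhu^2-\frac1p\int_Mu_+^p.$$
We penalize the volume and the center of mass of $u_+^pdv_g$ by setting $\kappa:=(n+1)/\sigma$ and
\begin{equation}\label{Phi}
\Phi_{\eps,z}(u):=J_\eps(u)+\kappa|\Theta_z(u)|^2,\qquad
\Theta_z(u):=\Big(\int_Mu_+^p-\sigma,\ \int_M\Psi_zu_+^p\Big)\in\R^{n+2}.
\end{equation}
Changing the orthonormal frame that defines $y$ acts on $\Psi_z$ by an orthogonal matrix, so $\Phi_{\eps,z}$ does not depend on this frame. Since $B_z^pdv_g=(\chi U_\delta)^pdv_{g_\xi}$ and $U_\delta^p\le C\delta^nr^{-2n}$, it follows from \eqref{CNC} that
\begin{equation}\label{ThetaB}
\Theta_z(B_z)=O(\delta^n)=o(b).
\end{equation}
The next two propositions are proved in Sections~\ref{Sec4} and~\ref{Sec5}.

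\begin{proposition}\label{Pr2}
There are $\eta,\delta_0>0$ such that, for $\eps,\delta\in(0,\delta_0)$ and $\xi\in M$, the functional $\Phi_{\eps,z}$ has a unique minimizer $u_{\eps,z}$ in the ball $\{\|u-B_z\|\le\eta\}$, and $\|u_{\eps,z}-B_z\|=o(1)$. The minimum value $\cJ_\eps(z)$ is of class $C^1$ in $z$, and
\begin{equation}\label{Min}
\cJ_\eps(z)=\Phi_{\eps,z}(W_z)+O\big(\|D\Phi_{\eps,z}(W_z)\|^2\big).
\end{equation}
If $z$ is a critical point of $\cJ_\eps$, then a constant multiple $(1+o(1))u_{\eps,z}$ of the minimizer is a $C^{2,\alpha}$--solution of \eqref{Eq}.
\end{proposition}

\begin{proposition}\label{Pr3}
The function $F_\eps:=2(\cJ_\eps-\sigma/n)$ satisfies
\begin{equation}\label{Exp}
F_\eps(\delta,\xi)=\eps h(\xi)a(\delta)-\cA(\xi)b(\delta)+o\big(\eps a(\delta)+b(\delta)\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Th}]
Let $K$ be the closure of $\{h>0\}$. By the positive mass theorem in the mass case, and by assumption in the Weyl case,
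$$\tau:=\tfrac12\min\big(\max\nolimits_Kh,\ \min\nolimits_K\cA\big)>0.$$
Fix $\delta_1\in(0,\delta_0)$ such that the remainder in \eqref{Exp} is at most $\tau(\eps a+b)$ in absolute value for $\eps,\delta\le\delta_1$. For $\eps\le\delta_1$, we then have
\begin{equation}\label{Upper}
F_\eps\le C\eps a-\tau b\quad\text{on }(0,\delta_1]\times K,
\end{equation}
while $F_\eps\ge\tau\eps a-Cb$ when $\xi$ is a maximum point of $h$. Since $b/a\to0$, the supremum of $F_\eps$ on $(0,\delta_1]\times K$ is positive. By \eqref{Upper} and since $a\to0$, it is attained at some $z_\eps=(\delta_\eps,\xi_\eps)$, and
\begin{equation}\label{Balance}
b(\delta_\eps)\le C\eps a(\delta_\eps).
\end{equation}
As $b/a$ is positive and continuous on $(0,\delta_1]$, this forces $\delta_\eps\to0$ as $\eps\to0$.

Consider any sequence $\eps\to0$ along which $\xi_\eps$ converges, say to $\xi_0\in K$. Given $\xi\in K$, define $t>0$ by $t^\nu\cA(\xi)=\cA(\xi_0)$, and compare $z_\eps$ with $(t\delta_\eps,\xi)$. The terms containing $\cA$ cancel at leading order, so \eqref{ab}, \eqref{Exp}, and \eqref{Balance} give
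$$0\le F_\eps(\delta_\eps,\xi_\eps)-F_\eps(t\delta_\eps,\xi)=\eps a(\delta_\eps)\big(h(\xi_0)-t^2h(\xi)+o(1)\big).$$
Thus $h(\xi_0)\ge t^2h(\xi)$, which means that $E(\xi_0)\ge E(\xi)$. Since $E\le0$ outside $K$, we obtain $E(\xi_0)=\max_ME>0$.

In particular, every limit point of $\xi_\eps$ lies in the open set $\{h>0\}\subset K$. For all small $\eps$, the point $z_\eps$ is therefore an interior maximum point of $\cJ_\eps$, and Proposition~\ref{Pr2} provides a solution $u_\eps$ of \eqref{Eq} with $\|u_\eps-B_{z_\eps}\|\to0$. Along the sequence above, $u_\eps^pdv_g$ converges to $\sigma$ times the Dirac mass at $\xi_0$. No subsequence of $u_\eps$ can then be bounded in a neighborhood of $\xi_0$, so $u_\eps$ blows up at $\xi_0$.
\end{proof}

\section{The error estimate}\label{Sec3}

In the rest of the paper, we omit the indices $\eps$ and $z$ when no confusion can arise.

\begin{proof}[Proof of Proposition~\ref{Pr1}]
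Let $R:=L_gB-B^{p-1}$. Then $L_gw=-R$, and so $\|w\|\le C\|R\|_{p'}$ by Sobolev's inequality. On radial functions,
$$\Delta_{g_\xi}=\Delta_{\Eucl}-\big(\partial_r\ln\sqrt{\det g_\xi}\big)\partial_r=\Delta_{\Eucl}+O(r^{2n-1})\partial_r.$$
Moreover, $|\partial_rU_\delta|\le C\delta^kr^{1-n}$, and $U_\delta$, $\partial_rU_\delta$, $U_\delta^{p-1}$ are all $O(\delta^k)$ for $r\ge r_0/2$. By conformal covariance, $R$ vanishes outside $\{r\le r_0\}$, and in this ball
\begin{equation}\label{R}
R=\alpha_n\Lambda_\xi^{p-1}\Scal_{g_\xi}\chi U_\delta+O(\delta^k).
\end{equation}
We shall use two elementary facts:
\begin{equation}\label{Power}
U_\delta\le C\delta^sr^{-k-s}\ \text{ for }0\le s\le k,\qquad r^{-t}\in L^{p'}(\{r\le r_0\})\ \text{ for }t<k+2.
\end{equation}

\smallskip\noindent
\emph{The Weyl case.} Here $\cA$ is smooth and $\delta^{n-2}=o(b)$. Take $s=2$ if $n=6$ and $s=5/2$ if $n\ge7$. By \eqref{CNC}, \eqref{R}, and \eqref{Power}, we have $|R|\le C\delta^sr^{2-k-s}$, hence $\|w\|^2=O(\delta^{2s})=o(b)$. This gives the first two estimates, because $\|B^{p-2}w\|_{p'}\le\|B\|_p^{p-2}\|w\|_p$. Next, since $\int_MB=O(\delta^k)$,
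$$\int_MB^{p-1}w=\langle B+w,w\rangle=-\int_MBR+o(b)=-\alpha_n\int_{r\le r_0}\Scal_{g_\xi}\chi^2U_\delta^2\,dv_{g_\xi}+o(b).$$
By \eqref{CNC} and Taylor's formula, the average of $\Scal_{g_\xi}\sqrt{\det g_\xi}$ over the Euclidean sphere $\{|y|=r\}$ is $-\frac1{12n}\cA(\xi)r^2+O(r^3)$. The first term contributes exactly $\cA(\xi)b$. The second contributes $o(b)$: for each fixed $\rho>0$, the region $r\le\rho$ gives at most $C\rho b$, and the region $r\ge\rho$ gives $O(\delta^{n-2})$.

\medskip\noindent
\emph{The mass case.} Either $n\le5$ or $\Scal_{g_\xi}=0$ for $r\le r_0$, so \eqref{CNC} and \eqref{R} give $|R|\le C\delta^k/r$. Thus $\delta^{-k}R$ is bounded in $L^q(M)$ for $q=2n/3>p'$. It follows that $\|w\|^2=O(b)$ and, by elliptic estimates, that
$$v:=\frac{w}{\gamma_n\delta^k}\quad\text{is bounded in }W^{2,q}(M)\subset C^{0,1/2}(M).$$
By \eqref{Power} with $s=k/4$, we have $B^{p-2}\le C\delta^{1/2}r^{-5/2}$, and so $\|B^{p-2}\|_{p'}\to0$. Together with $\|w\|_\infty=O(\delta^k)$, this proves the second estimate.

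For the third one, consider any sequence $(\delta,\xi)\to(0,\xi_0)$. Up to a subsequence, $v$ converges uniformly to a continuous function $v_0$. The nonnegative functions $f:=B^{p-1}/(\gamma_n\delta^k)$ tend to $0$ uniformly away from $\xi_0$, and, by the divergence theorem,
$$\int_Mf\longrightarrow\gamma_n^{-1}\int_{\R^n}U^{p-1}=\gamma_n^{-1}\int_{\R^n}\Delta_{\Eucl}U=\beta_n.$$
For $x\ne\xi_0$, we can therefore pass to the limit in Green's representation formula $v(x)=\int_MG_g(x,\cdot)f-B(x)/(\gamma_n\delta^k)$. With $r$ now measured from $\xi_0$, we get
$$v_0=\beta_nG_g(\cdot,\xi_0)-\Lambda_{\xi_0}\chi r^{2-n}=\Lambda_{\xi_0}\big(\beta_nG_{g_{\xi_0}}(\cdot,\xi_0)-\chi r^{2-n}\big).$$
By \eqref{Mass}, $v_0(\xi_0)=\beta_nA_{\xi_0}$, and hence
$$I(\delta,\xi):=\frac1b\int_MB^{p-1}w=\frac1{\beta_n^2}\int_Mfv\longrightarrow A_{\xi_0}.$$
The limit does not depend on the subsequence, so it holds along every sequence $(\delta,\xi)\to(0,\xi_0)$. Given $\xi_j\to\xi_0$, we may thus pick $\delta_j\to0$ with $I(\delta_j,\xi_j)-A_{\xi_j}\to0$, and we conclude that $A_{\xi_j}\to A_{\xi_0}$. So $\cA$ is continuous. By compactness of $M$, it follows that $I(\delta,\cdot)\to\cA$ uniformly.
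\end{proof}

\section{The convex reduction}\label{Sec4}

Since $p>2$, the map $u\mapsto u_+^p$ is of class $C^2$ from $L^p(M)$ to $L^1(M)$, and its derivatives up to order two are bounded and uniformly continuous on bounded sets. As $|\Psi_z|\le1$, the same is true of $\Theta_z$ and $\Phi_{\eps,z}$ on $H_1^2(M)$, uniformly in $z$ and $\eps\le1$. The purpose of the penalty is the following lemma.

\begin{lemma}\label{Lem}
Let $c:=1/(n+4)$. There is $\eta>0$ such that, for small $\eps,\delta$, for all $\xi\in M$, and for all $u,u'$ in the closed ball of center $B$ and radius $\eta$, we have $D^2\Phi(u)[v,v]\ge2c\|v\|^2$ for all $v\in H_1^2(M)$, and therefore
\begin{equation}\label{Convex}
\Phi(u')\ge\Phi(u)+D\Phi(u)[u'-u]+c\|u'-u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
By uniform continuity of $D^2\Phi$, it suffices to show that $\liminf D^2\Phi(B)[v,v]\ge4c$ along any sequence $(\eps,\delta,\xi,v)$ with $\eps,\delta\to0$ and $\|v\|=1$. We may pass to subsequences. By \eqref{ThetaB},
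\begin{equation}\label{Hess}
D^2\Phi(B)[v,v]=1-(p-1)\int_MB^{p-2}v^2+2\kappa p^2\Big|\int_M(1,\Psi_z)B^{p-1}v\Big|^2+o(1).
\end{equation}
On the balls $\{|y|<r_0/\delta\}$, the functions $y\mapsto\delta^kv(\exp_\xi\delta y)$ are bounded in $L^p$, and their gradients are bounded in $L^2$. Up to a subsequence, they converge to some $V\in D^{1,2}(\R^n)$, weakly in $H_1^2$ and strongly in $L^2$ on every ball. For $\varphi\in C_c^\infty(\R^n)$, consider $\varphi_z:=\delta^{-k}\varphi(y/\delta)$ as a function on $M$. Passing to the limit in $\langle v,\varphi_z\rangle\le\|\varphi_z\|$, we find $\int_{\R^n}\nabla V\cdot\nabla\varphi\le\|\nabla\varphi\|_2$. Hence $\|\nabla V\|_2\le1$.

By H\"older's inequality, the contribution of $\{r\ge T\delta\}$ to the two integrals in \eqref{Hess} tends to $0$ as $T\to\infty$, uniformly along the sequence. So the right-hand side of \eqref{Hess} converges to
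$$1-(p-1)\int_{\R^n}U^{p-2}V^2+2\kappa p^2\Big|\int_{\R^n}(1,\psi)U^{p-1}V\Big|^2.$$
By Lemma~\ref{Gap} in the appendix, this number is at least $1-\frac n{n+4}=4c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pr2}]
Being continuous and strictly convex on the closed ball of Lemma~\ref{Lem}, $\Phi$ has a unique minimizer $u_{\eps,z}$ there. For any $u$ in the ball, \eqref{Convex} with $u'=u_{\eps,z}$ gives
\begin{equation}\label{Both}
\|u_{\eps,z}-u\|\le\frac1c\|D\Phi(u)\|,\qquad0\le\Phi(u)-\cJ_\eps(z)\le\frac1{4c}\|D\Phi(u)\|^2.
\end{equation}
By Proposition~\ref{Pr1}, $\|w\|=o(1)$. So $W$ lies in the ball, and the choice $u=W$ proves \eqref{Min}. Since $DJ_0(B)=-\langle w,\cdot\rangle$, we also have $\|D\Phi(B)\|=o(1)$ by \eqref{ThetaB}, and the choice $u=B$ gives $\|u_{\eps,z}-B\|=o(1)$. Thus $u_{\eps,z}$ is interior to the ball, and it is the only critical point of $\Phi$ there.

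Choose a smooth orthonormal frame $e_1,\dots,e_n$ near a given point of $M$. Then $z\mapsto\Psi_z$ is smooth with values in $C^0(M,\R^{n+1})$. As $D^2\Phi(u_{\eps,z})$ is invertible and $B_z$ depends continuously on $z$, the implicit function theorem shows that $u_{\eps,z}$ is of class $C^1$ in $z$. So is $\cJ_\eps$.

Let $X_0:=\delta\partial_\delta$ and, for $i=1,\dots,n$, let $X_i$ be the derivative with respect to $\xi$ in the direction $\delta e_i$. Write $u=u_{\eps,z}$. Since $D\Phi(u)=0$ and $z$ enters \eqref{Phi} only through $\Psi_z$,
\begin{equation}\label{Grad}
X_i\cJ_\eps(z)=2\kappa\Big(\int_M(X_i\Psi_z)u_+^p\Big)\cdot\Big(\int_M\Psi_zu_+^p\Big),\qquad i=0,\dots,n.
\end{equation}
We claim that the $n+1$ vectors $\int_M(X_i\Psi_z)u_+^p$ form a basis of $\R^{n+1}$. The smooth map $y(\xi,x)$ vanishes for $x=\xi$, so the derivative of $y_j$ with respect to $\xi$ in the direction $e_i$ is $-1+O(r)$ if $i=j$, and $O(r)$ otherwise. Set $Y_0:=y\cdot\nabla$ and $Y_i:=\partial_{y_i}$. Using $|\nabla\psi(y)|\le C(1+|y|^2)^{-1}$, we obtain
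$$X_i\Psi_z=-\chi(r)(Y_i\psi)(y/\delta)+O(\delta),\qquad i=0,\dots,n.$$
These functions are uniformly bounded and $\|u_+^p-B^p\|_1=o(1)$. Hence
$$\int_M(X_i\Psi_z)u_+^p=-\int_{\R^n}(Y_i\psi)U^p+o(1).$$
The matrix $\big(\int_{\R^n}(Y_i\psi_j)U^p\big)_{ij}$ is diagonal by parity. Its diagonal entries are positive, because $Y_0\psi_0>0$ away from the origin and $\int_{\R^n}(\partial_{y_i}\psi_i)U^p=-\int_{\R^n}\psi_i\partial_{y_i}(U^p)>0$ for $i\ge1$. This proves the claim for small $\eps,\delta$.

If $z$ is a critical point of $\cJ_\eps$, the claim and \eqref{Grad} give $\int_M\Psi_zu_+^p=0$. The equation $D\Phi(u)=0$ then reads
$$L_gu+\eps hu=\lambda u_+^{p-1},\qquad\lambda:=1-2\kappa p\Big(\int_Mu_+^p-\sigma\Big)=1+o(1).$$
For small $\eps$, the operator $L_g+\eps h$ is coercive, so testing with the negative part of $u$ gives $u\ge0$. Also $u\not\equiv0$, since $u$ is close to $B$. Nonnegative $H_1^2$--solutions of such an equation are bounded by Trudinger's regularity theorem~\cite{Tru}. Hence $u\in C^{2,\alpha}(M)$ by elliptic estimates, and $u>0$ by the strong maximum principle. The function $\lambda^{1/(p-2)}u$ solves \eqref{Eq}.
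\end{proof}

\section{The reduced energy}\label{Sec5}

It remains to evaluate the two terms in \eqref{Min}.

\begin{proof}[Proof of Proposition~\ref{Pr3}]
Let $e:=B^{p-2}|w|+|w|^{p-1}$. By Proposition~\ref{Pr1} and since $p>2$, we have $\|e\|_{p'}=o(\sqrt b)$. Taylor's formula gives the pointwise bounds
\begin{gather*}
|W_+^{p-1}-B^{p-1}|\le Ce,\qquad|W_+^p-B^p|\le C(B+|w|)e,\\
|W_+^p-B^p-pB^{p-1}w|\le C|w|e.
\end{gather*}
Since $DJ_0(W)[v]=\int_M(B^{p-1}-W_+^{p-1})v$, the first two bounds, H\"older's inequality, and \eqref{ThetaB} yield
\begin{equation}\label{Small}
\|DJ_0(W)\|+|\Theta_z(W)|=o(\sqrt b).
\end{equation}
Since $\|W\|^2=\int_MB^{p-1}(B+w)$, the third bound, \eqref{ThetaB}, and Proposition~\ref{Pr1} yield
\begin{equation}\label{J0}
J_0(W)=\frac1n\int_MB^p-\frac12\int_MB^{p-1}w+o(b)=\frac\sigma n-\frac12\cA(\xi)b+o(b).
\end{equation}
For each fixed $\rho>0$, the region $r\ge\rho$ contributes $O(\delta^{n-2})=o(a)$ to the integral defining $a$. As $h$ is continuous and $\Lambda_\xi(\xi)=1$, it follows that $\int_MhB^2=(h(\xi)+o(1))a$. Moreover, $\|B\|_2^2=O(a)$ and $\|w\|_2^2=O(b)=o(a)$, so that
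\begin{equation}\label{L2}
\int_MhW^2=\big(h(\xi)+o(1)\big)a,\qquad\|W\|_2^2=O(a).
\end{equation}
From \eqref{Small}--\eqref{L2}, we conclude that
$$\Phi(W)=\frac\sigma n+\frac12\big(\eps h(\xi)a-\cA(\xi)b\big)+o(\eps a+b)$$
and
$$\|D\Phi(W)\|^2\le C\big(\|DJ_0(W)\|^2+\eps^2\|W\|_2^2+|\Theta_z(W)|^2\big)=o(\eps a+b).$$
Inserting these two estimates into \eqref{Min} proves \eqref{Exp}.
\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A}

The following inequality is a form of the nondegeneracy of the bubble, see Rey~\cite{Rey} and Bianchi--Egnell~\cite{BE}. We include its short proof.

\begin{lemma}\label{Gap}
For every $V\in D^{1,2}(\R^n)$,
$$(p-1)\int_{\R^n}U^{p-2}V^2\le\frac n{n+4}\int_{\R^n}|\nabla V|^2+(p-1)\kappa\Big|\int_{\R^n}(1,\psi)U^{p-1}V\Big|^2.$$
\end{lemma}

\begin{proof}
By density, we may assume that $V\in C_c^\infty(\R^n)$. Write $V=U\cdot(f\circ\psi)$ with $f\in C^\infty(\mathbb S^n)$, and let $m$ be the uniform measure of total mass $\sigma$ on $\mathbb S^n$. An integration by parts gives
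$$\int_{\R^n}|\nabla V|^2=\int_{\mathbb S^n}\Big(\frac{4|\nabla f|_{g_0}^2}{n(n-2)}+f^2\Big)dm,\qquad\text{while}\qquad\int_{\R^n}U^{p-2}V^2=\int_{\mathbb S^n}f^2dm.$$
Write $f=f_1+f_2$, where $f_1$ is the projection of $f$ onto the spherical harmonics of degrees $0$ and $1$. The constant $1$ and the coordinate functions are orthogonal in $L^2(m)$, with squared norms $\sigma$ and $\sigma/(n+1)=1/\kappa$. Hence
$$\int_{\mathbb S^n}f_1^2\,dm\le\kappa\Big|\int_{\R^n}(1,\psi)U^{p-1}V\Big|^2.$$
The next eigenvalue of $\Delta_{g_0}$ is $2(n+1)$, so
$$\int_{\R^n}|\nabla V|^2\ge\Big(1+\frac{8(n+1)}{n(n-2)}\Big)\int_{\mathbb S^n}f_2^2\,dm=(p-1)\frac{n+4}n\int_{\mathbb S^n}f_2^2\,dm.$$
The lemma follows from these two inequalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ama} H.~Amann, \emph{Saddle points and multiple solutions of differential equations}, Math. Z. \textbf{169} (1979), 127--166.

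\bibitem{Aub} T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. \textbf{55} (1976), 269--296.

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{Bre} S.~Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. \textbf{21} (2008), 951--979.

\bibitem{BreMar} S.~Brendle and F.~C.~Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. \textbf{81} (2009), 225--250.

\bibitem{CY} S.-Y.~A.~Chang and P.~C.~Yang, \emph{A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. \textbf{64} (1991), 27--69.

\bibitem{Dru} O.~Druet, \emph{Compactness for Yamabe metrics in low dimensions}, Int. Math. Res. Not. (2004), no.~23, 1143--1191.

\bibitem{EPV} P.~Esposito, A.~Pistoia, and J.~V\'etois, \emph{The effect of linear perturbations on the Yamabe problem}, Math. Ann. \textbf{358} (2014), 511--560; arXiv:1210.7979.

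\bibitem{EPV2} P.~Esposito, A.~Pistoia, and J.~V\'etois, \emph{Blow-up solutions for linear perturbations of the Yamabe equation}, Concentration Analysis and Applications to PDE, Trends Math., Birkh\"auser, 2013, 29--47; arXiv:1210.6165.

\bibitem{HH} A.~Hermann and E.~Humbert, \emph{About the mass of certain second order elliptic operators}, arXiv:1401.1614.

\bibitem{Hes} M.~R.~Hestenes, \emph{Multiplier and gradient methods}, J. Optim. Theory Appl. \textbf{4} (1969), 303--320.

\bibitem{KMS} M.~A.~Khuri, F.~C.~Marques, and R.~M.~Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. \textbf{81} (2009), 143--196.

\bibitem{LP} J.~M.~Lee and T.~H.~Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{LiZhu} Y.~Y.~Li and M.~Zhu, \emph{Yamabe type equations on three-dimensional Riemannian manifolds}, Commun. Contemp. Math. \textbf{1} (1999), 1--50.

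\bibitem{Rey} O.~Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. \textbf{89} (1990), 1--52.

\bibitem{RV1} F.~Robert and J.~V\'etois, \emph{A general theorem for the construction of blowing-up solutions to some elliptic nonlinear equations via Lyapunov--Schmidt's finite-dimensional reduction}, Concentration Analysis and Applications to PDE, Trends Math., Birkh\"auser, 2013, 85--116.

\bibitem{RV2} F.~Robert and J.~V\'etois, \emph{Blowing-up solutions for second-order critical elliptic equations: the impact of the scalar curvature}, arXiv:1912.09376.

\bibitem{Sch1} R.~M.~Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

\bibitem{Sch2} R.~M.~Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. \textbf{1365}, Springer, 1989, 120--154.

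\bibitem{SY1} R.~M.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{SY2} R.~M.~Schoen and S.-T.~Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{Tru} N.~S.~Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968), 265--274.

\bibitem{Yam} H.~Yamabe, \emph{On a deformation of Riemannian structures on compact manifolds}, Osaka Math. J. \textbf{12} (1960), 21--37.

\end{thebibliography}

\end{document}
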